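\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Kf}{[\ker\mathcal{L}]}
\DeclareMathOperator{\re}{Re}

\title{The Baouendi--Huang conjecture for generic pseudo-concave hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Baouendi--Huang conjecture on $CR$ transversality, which is false in general, holds for a generic source hypersurface, with arbitrary targets and in every codimension. The source of any counterexample has a complex slice that embeds into a sphere.
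\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Baouendi and Huang found in \cite{BH} that a Hopf lemma holds for holomorphic maps between hyperquadrics of the same positive signature. They conjectured that it holds for any two connected Levi non-degenerate real-analytic hypersurfaces $M$, $M'$ of the same signature $\ell>0$: a holomorphic map sending $M$ into $M'$ should either be a local $CR$ embedding, or send a whole neighborhood of $M$ into $M'$ (see \cite[Conjecture~1.1]{HZZ}). By \cite{BER}, this is true off a proper real-analytic subset of $M$. Finite maps in small codimension were treated in \cite{ES}. For a hyperquadric target the conjecture was proved in small codimension in \cite{HZ,HZhu}, and recently in all codimensions by Huang, Zhang and Zhu \cite{HZZ}. They also gave a counterexample to the general statement, with a hyperquadric as its source. Their positive result relies on the symmetries of the target. As far as we know, no source was known for which the conjecture holds with all targets.

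In this paper we show that a generic source has this property, both in the real-analytic and in the smooth category. No condition is put on the target, beyond its signature, or on the codimension.

Our argument has points of contact with the approach to pseudo-concavity of Nacinovich and Porten \cite{NP}. They attach to each positive semi-definite tensor $\tau$ in the kernel of the Levi form a degenerate-elliptic operator $P_\tau$, measure $q$-concavity by the existence of such tensors on the subspaces of corank $q-1$ of $T^{1,0}M$, and study peak points of $CR$ functions by the Hopf lemma. We let the map itself select slices of codimension $\ell$, the first codimension at which these tensors may disappear. They are the level sets of its $\ell$ negative components. On such a slice the map produces a peak point, unless it collapses the slice. If it does, the nearby slices yield a strictly plurisubharmonic function which vanishes on $M$. Testing this function with $P_\tau$ shows that the collapsed slice is strictly pseudo-convex and embeds into a sphere.

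The paper is organized as follows. In \S\ref{s1} we fix the notation and recall a property of Segre varieties. In \S\ref{s2} we discuss the kernel of the Levi form on complex slices, and the way analytic sets of codimension at most $\ell$ meet $M$. These sets may be singular, and in \S\ref{s3} we prove a Hopf lemma at their peak points. The use there of symmetric functions of the sheets of a finite map is in the spirit of \cite{Fo,BR}.

In \S\ref{s4} we obtain a corrected form of the conjecture, valid for all $M$ and $M'$: at a point where the map is not an embedding, its fiber has codimension at most $\ell$ (Theorem~\ref{fiber}). This gives a short new proof of the theorem of \cite{HZZ} (Corollary~\ref{quadric}). In \S\ref{s5} we show that the source of any counterexample has a slice which embeds into a sphere (Theorem~\ref{round}). As in \cite{HZZ}, we extract a leading term from the mapping equation, but we expand along a fiber rather than at a point.

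The main result, Theorem~\ref{generic}, is proved in \S\ref{s6}, by a count of parameters of the kind used by Forstneri\v{c} in \cite{F1,F2}. In \S\ref{s7} we show that every slice as above does produce a counterexample, with a target of class $C^{2,1}$, and that every finite jet of a source occurs in an algebraic counterexample. Thus no condition of finite order on the source implies the conjecture for all targets.

\section{Signature and transversality: preliminaries and notation}\label{s1}
We fix integers $n\geq 2\ell\geq 2$. Smooth means $C^\infty$. Throughout, $M=\{\rho=0\}$ is a smooth real hypersurface in an open subset of $\C^{n+1}$. Its Levi form $\Lf$ is the restriction to $T^{1,0}M$ of the complex Hessian $\partial\bar\partial\rho$. We assume that $M$ has \emph{signature $\ell$}, i.e.\ that $\Lf$ has $\ell$ negative and $n-\ell$ positive eigenvalues at each point. A \emph{target} is a smooth hypersurface $M'=\{\rho'=0\}$ of signature $\ell$ in some $\C^{N+1}$. By $F$ we denote a holomorphic map, defined near $M$, with $F(M)\subset M'$. Then
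\begin{equation}\label{Ka}
K:=\rho'\circ F=a\rho
\end{equation}
for a smooth real function $a$. All our arguments are local, so the use of global defining functions is no restriction.

\begin{defn}
The map $F$ is \emph{transversal} at $p\in M$ if $a(p)\neq0$, and \emph{totally degenerate} at $p$ if $K$ vanishes on a neighborhood of $p$ in $\C^{n+1}$.

We say that $M$ has \emph{property $(T_N)$} if every holomorphic map sending a connected open piece of $M$ into a target in $\C^{N+1}$ is either transversal at all points of this piece, or totally degenerate at all of them. It has \emph{property $(T)$} if it has $(T_N)$ for all $N$.
\end{defn}

At $p\in M$ we have $\partial K=a\,\partial\rho$, and the Levi form of $M'$ pulls back to $a\Lf$. Hence $dF(p)$ is injective if $F$ is transversal at $p$. Therefore $(T)$ implies the Baouendi--Huang conjecture for the source $M$ and all targets.

A \emph{curve} through $p$ is a non-constant holomorphic germ $(\C,0)\to(\C^{n+1},p)$. The \emph{generic rank} of $F$ at $p$ is the maximum of the rank of $dF$ on a small connected neighborhood of $p$. It bounds the codimension of the fibers of $F$ at all points of this neighborhood. For the local theory of analytic sets we refer to \cite{Ch,GR}.

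\subsection*{The negative components of a map}
Fix $p\in M$. After replacing $\rho'$ by $\rho'+C\rho'^2$, with $C$ large, the complex Hessian of $\rho'$ at $F(p)$ has $\ell$ negative and $N+1-\ell$ positive eigenvalues. In suitable affine coordinates $Z'=(Z'_-,Z'_+)\in\C^\ell\times\C^{N+1-\ell}$, centered at $F(p)$, we get
\[
\rho'=2\re g'(Z')+|Z'_+|^2-|Z'_-|^2+O(|Z'|^3),
\]
where $g'$ is a holomorphic polynomial of degree at most two with $g'(0)=0$. Write $F=(F_-,F_+)$ and $g=g'\circ F$. Then
\begin{equation}\label{expand}
K=2\re g+|F_+|^2-|F_-|^2+O(|F|^3).
\end{equation}

\subsection*{Segre varieties}
We write $\hat u(Z,\bar Z)$ for the Taylor series of a smooth function $u$ at the origin, and treat $Z$ and $\bar Z$ as independent variables. If $\gamma$ is a power series, $\bar\gamma$ is the series with conjugate coefficients. The next lemma is a standard fact on Segre varieties (cf.\ \cite{BR}).

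\begin{lem}\label{segre}
Let $0\in M$, let $\gamma$ be a curve through $0$, and let $k\in\C[[Z]]$. If $\hat\rho(Z,\bar\gamma(\sigma))$ divides $k(Z)$ in $\C[[Z,\sigma]]$, then $k=0$.
\end{lem}
\begin{proof}
Take linear coordinates $Z=(z,w)$ with $T^{1,0}_0M=\{w=0\}$. Up to a unit, $\hat\rho(Z,\bar Z)$ equals $w-Q(z,\bar Z)$ for a formal series $Q$. Since $\Lf$ is non-degenerate, the formal map $\bar Z\mapsto(Q(0,\bar Z),\partial_zQ(0,\bar Z))$ is invertible. Thus $q(z,\sigma)=Q(z,\bar\gamma(\sigma))$ satisfies $\partial_\sigma q\neq0$. By assumption $k(z,q)=0$. Differentiating repeatedly in $\sigma$, we get $(\partial_w^jk)(z,q)=0$ for all $j$. Setting $\sigma=0$ gives $k=0$.
\end{proof}

\section{The kernel of the Levi form on complex slices}\label{s2}
Let $p\in M$ and let $\tau=\sum_jX_j\otimes\bar X_j\neq0$, with $X_j\in T^{1,0}_pM$. We say that a subspace \emph{carries} $\tau$ if it contains all the $X_j$. Set
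\[
P_\tau u=\sum\nolimits_j\partial\bar\partial u(X_j,\bar X_j).
\]
Following \cite{NP}, we denote by $\Kf_p$ the set of those $\tau$ for which $\Lf(\tau):=P_\tau\rho=0$. For every smooth $b$ we have
\begin{equation}\label{Ptau}
P_\tau(b\rho)=b(p)\,\Lf(\tau).
\end{equation}
So, for $\tau\in\Kf_p$, the value $P_\tau u$ depends only on $u|_M$. Up to normalization, this is the operator of \cite[\S3, \S5]{NP}.

The following is the simplest case of the duality in \cite[\S6]{NP}.

\begin{lem}\label{carry}
A subspace $V\neq0$ of $T^{1,0}_pM$ carries no element of $\Kf_p$ if and only if $\Lf|_V$ is definite. In this case $\dim V\leq n-\ell$.
\end{lem}
\begin{proof}
A form which is not definite has an isotropic vector $X\neq 0$, and $X\otimes\bar X\in\Kf_p$. The converse is clear. A definite subspace has dimension at most $\max\{\ell,n-\ell\}=n-\ell$.
\end{proof}

\begin{prop}\label{psh}
Let $E$ be a complex submanifold through $p\in M$, of codimension at most $\ell$. Assume that $u=b\,\rho|_E$ is strictly plurisubharmonic at $p$, for a smooth real function $b$ on $E$. Then $E$ has codimension $\ell$ and is transversal to $M$ at $p$. Moreover $E\cap M$ is strictly pseudo-convex at $p$, and $u$ is a defining function of $E\cap M$ in $E$ near $p$.
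\end{prop}
\begin{proof}
Let $V=T^{1,0}_pE\cap T^{1,0}_pM$. Then $\dim V\geq\dim E-1\geq n-\ell$. For every $\tau$ carried by $V$, \eqref{Ptau} gives $0<P_\tau u=b(p)\Lf(\tau)$. Hence $b(p)\neq0$, and $V$ carries no element of $\Kf_p$. By Lemma~\ref{carry}, $\Lf|_V$ is definite and $\dim V=\dim E-1=n-\ell$. All the claims follow.
\end{proof}

\subsection*{Analytic sets of small codimension}
Let $p\in M$ and $\epsilon=\pm1$. Choose an $\ell$-dimensional subspace of $T^{1,0}_pM$ on which $\epsilon\Lf>0$, and add to it a vector outside $T^{1,0}_pM$. We obtain a subspace $\Lambda_\epsilon\subset\C^{n+1}$ of dimension $\ell+1$. For large $C$, the function
\[
\rho_\epsilon=\epsilon\rho+C\rho^2
\]
is strictly plurisubharmonic near $p$ on the affine spaces parallel to $\Lambda_\epsilon$. Near $p$ it is a positive multiple of $\epsilon\rho$.

\begin{lem}\label{curve}
Let $Y$ be a germ of analytic set at $p\in M$, of codimension at most $\ell$, and let $\epsilon=\pm1$. There is a curve $\gamma$ in $Y$ through $p$ such that
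\begin{equation}\label{rhogamma}
\rho_\epsilon(\gamma(s))=2\re w(s)+c|s|^{2e}+O(|s|^{2e+1}),
\end{equation}
with $c>0$, $e\geq1$, and $w$ holomorphic, $w(0)=0$.
\end{lem}
\begin{proof}
The set $Y\cap(p+\Lambda_\epsilon)$ has positive dimension at $p$. Take a curve $\gamma$ in it, let $e$ be the order of $\gamma-p$, and expand $\rho_\epsilon$ to the second order at $p$.
\end{proof}

\begin{cor}\label{unique}
Let $Y$ be an irreducible germ at $p\in M$, of codimension at most $\ell$. Then $Y\setminus M$ is dense in $Y$, and $Y\cap M$ is not contained in any proper analytic subgerm of $Y$.
\end{cor}
\begin{proof}
The means of \eqref{rhogamma} over small circles are positive. So $\rho$ takes both signs on $Y$ near $p$, and likewise near any other point of $Y\cap M$. This gives the first claim. The complement of a proper analytic subset in a small irreducible representative of $Y$ is connected and dense. Therefore $\rho$ vanishes somewhere on it.
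\end{proof}

\begin{prop}\label{degenerate}
The map $F$ is totally degenerate at $p\in M$ if and only if its generic rank at $p$ is at most $\ell$.
\end{prop}
\begin{proof}
If $K=0$ near $p$, then $\partial\bar\partial\rho'$ vanishes on the image of $dF$. Near $F(p)$ this form is positive on $\{Z'_-=0\}$, so the image has dimension at most $\ell$.

Conversely, let the generic rank be at most $\ell$. Fix $c,\delta>0$ so small that $\phi=\rho_\epsilon-c|Z-p|^2$ is strictly plurisubharmonic in the directions of $\Lambda_\epsilon$, on the closed ball $\bar B$ of center $p$ and radius $\delta$. Let $Z_0$ be so close to $p$ that $\phi(Z_0)>-c\delta^2$, and assume that $\epsilon\rho(Z_0)<0$. The set $A=F^{-1}(F(Z_0))\cap(Z_0+\Lambda_\epsilon)$ has positive dimension at each of its points. Let $A_0$ be the connected component of $Z_0$ in $A\cap\bar B$. The maximum of $\phi$ on $A_0$ is attained at a point of $\partial B$, and there $\rho_\epsilon\geq\phi(Z_0)+c\delta^2>0$. Thus $A_0$ meets $M$, and $F(Z_0)\in M'$. Using both signs $\epsilon$, we get $K=0$ near $p$.
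\end{proof}

\section{Peak points on analytic sets and the Hopf lemma}\label{s3}
In this section $Y$ is an irreducible germ of analytic set at $p\in M$, of codimension at most $\ell$. Its dimension $d$ is at least two. We assume that $g$ is holomorphic near $p$ and has a peak at $p$ on $Y\cap M$:
\begin{equation}\label{peak}
g(p)=0,\qquad \re g<0\ \text{ on }(Y\cap M)\setminus\{p\}.
\end{equation}
For a smooth boundary, peak points are studied in \cite[\S5]{NP}. Here $Y$ may be singular, or tangent to $M$. We first show that the peak persists on one side of $M$.

\begin{lem}\label{side}
There is a sign $\epsilon$ such that $\re g<0$ at all points of $Y\setminus\{p\}$ near $p$ where $\epsilon\rho\geq0$.
\end{lem}
\begin{proof}
By Corollary~\ref{unique}, $Y\cap M\neq\{p\}$, so $g$ is not constant on $Y$. Hence there is an affine map $\eta$ to $\C^{d-1}$ such that $\pi=(g,\eta)$ makes a small representative of $Y$ a finite branched covering of $\Delta\times B$, with $\pi^{-1}(0)=\{p\}$. Here $\Delta\subset\C$ is a disc and $B\subset\C^{d-1}$ is a ball, both centered at $0$. We use coordinates $(\zeta,\eta)$ on $\Delta\times B$.

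By \eqref{peak}, the open set $U=(\Delta\times B)\setminus\pi(Y\cap M)$ contains the connected set
\[
H=\{(\zeta,\eta)\in\Delta\times B\mid \re\zeta\geq0,\ (\zeta,\eta)\neq(0,0)\}.
\]
Let $U_0$ be the component of $U$ which contains $H$. The set $\{\rho>0\}$ is open and closed in $\pi^{-1}(U_0)$. If it is empty, the claim holds with $\epsilon=1$. Otherwise it is a branched covering of $U_0$. For a linear form $L$ on $\C^{n+1}$, the polynomial
\[
R_L(T;\zeta,\eta)=\prod_{\pi(Z)=(\zeta,\eta),\ \rho(Z)>0}(T-L(Z)),
\]
in which points are counted with multiplicity, then has holomorphic coefficients on $U_0$.

Fix small $0<r_1<r_2$, and let $B'=\{|\eta|<r_2\}$. For a small disc $\Delta'$ about $0$, the set $U_0$ contains the Hartogs figure
\[
\{(\zeta,\eta)\in\Delta'\times B'\mid \re\zeta>0\ \text{ or }\ |\eta|>r_1\}.
\]
So the coefficients of $R_L$ extend from this figure to $\Delta'\times B'$. The set $Y'=\pi^{-1}(\Delta'\times B')$ is irreducible, because each of its components maps onto $\Delta'\times B'$ and hence contains $p$. The holomorphic function $R_L(L(Z);\pi(Z))$ vanishes on the non-empty open subset $\{\rho>0,\ \re g>0\}$ of $Y'$, and therefore on all of $Y'$. Take a fiber of $\pi$ in $Y'\cap\{\re g>0\}$, and an $L$ which separates its points. We see that $\rho>0$ on the whole fiber. Since $U_0$ is connected, $\rho>0$ on $\pi^{-1}(U_0)$, and the claim holds with $\epsilon=-1$.
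\end{proof}

\begin{prop}\label{hopf}
There are a curve $\gamma$ in $Y$ through $p$ and an integer $k\geq1$ such that $\rho\circ\gamma=O(|s|^k)$, while $g\circ\gamma$ vanishes at $0$ to an order at most $k$.
\end{prop}
\begin{proof}
Take $\epsilon$ from Lemma~\ref{side}, and for this sign take $\gamma$ from Lemma~\ref{curve}. If $w=O(|s|^{2e+1})$, then $\epsilon\rho\circ\gamma>0$ for small $s\neq0$. This gives $\re g\circ\gamma<0$ on a punctured disc, which contradicts $g(p)=0$. Hence $w$ has an order $k\leq2e$, and $\rho\circ\gamma=O(|s|^k)$.

After a change of parameter, $w=s^k$. By \eqref{rhogamma}, we have $\epsilon\rho\circ\gamma>0$, and hence $\re g\circ\gamma<0$, for small $s\neq0$ in the sector $|\arg s|\leq\pi/(2k)$. In particular $g\circ\gamma$ has a finite order $j$. If $j>k$, the real part of its leading term would be positive on some ray of this sector. So $j\leq k$.
\end{proof}

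\section{Non-transversal points and fibers}\label{s4}
We take $p\in M$ as the origin, and use the normalization of \eqref{expand}.

\begin{thm}\label{fiber}
The following are equivalent:
\begin{enumerate}
\item[$(i)$] $F$ is not transversal at $p$;
\item[$(ii)$] $p$ is not isolated in the fiber $F^{-1}(F(p))$;
\item[$(iii)$] $\hat\rho'(F(Z),0)=0$, i.e.\ $F$ maps into the formal Segre variety of $F(p)$;
\item[$(iv)$] near $p$, the fiber $F^{-1}(F(p))$ coincides with $\{F_-=0\}$.
\end{enumerate}
In particular, at a non-transversal point the fiber has codimension at most $\ell$.
\end{thm}
\begin{proof}
Let $Y$ be any irreducible component of $\{F_-=0\}$ at $p$. Its codimension is at most $\ell$, and by \eqref{expand}
\begin{equation}\label{onY}
K=2\re g+|F|^2+O(|F|^3)\quad\text{on }Y.
\end{equation}

$(i)\Rightarrow(ii)$. Assume that $p$ is isolated in its fiber. Since $K=0$ on $M$, \eqref{onY} shows that \eqref{peak} holds. Take $\gamma$ and $k$ from Proposition~\ref{hopf}. As $a(p)=0$, we have $K\circ\gamma=o(|s|^k)$. Averaging \eqref{onY} over the circles $|s|=r$ removes $\re g$, and shows that the mean of $|F\circ\gamma|^2$ is $o(r^k)$. Since $F\circ\gamma$ is holomorphic, $|F\circ\gamma|^2=o(|s|^k)$. Then \eqref{onY} gives $\re g\circ\gamma=o(|s|^k)$, which contradicts Proposition~\ref{hopf}.

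$(ii)\Rightarrow(iii)$. Let $\gamma$ be a curve through $p$ in the fiber. By \eqref{Ka},
\[
\hat\rho'(F(Z),0)=\hat K(Z,\bar\gamma(\sigma))=\hat a(Z,\bar\gamma(\sigma))\,\hat\rho(Z,\bar\gamma(\sigma)),
\]
and Lemma~\ref{segre} applies.

$(iii)\Rightarrow(iv)$. Let $\mathfrak a\subset\C\{Z\}$ be the ideal generated by the components of $F$. The series $\hat\rho'(Z',0)-g'(Z')$ has order at least three. Hence $g\in\mathfrak a^3\,\C[[Z]]$, and $g\in\mathfrak a^3$ by Krull's intersection theorem. Thus $g=O(|F|^3)$, and \eqref{onY} gives $K\geq|F|^2/2$ on $Y$ near $p$. So $F=0$ on $Y\cap M$, and $F=0$ on $Y$ by Corollary~\ref{unique}.

$(iv)\Rightarrow(i)$. The fiber has positive dimension, so $dF(p)$ is not injective.
\end{proof}

We recover the theorem of Huang, Zhang and Zhu, without using the rigidity theorem of \cite{BH}.

\begin{cor}[\cite{HZZ}]\label{quadric}
If $M'$ is a hyperquadric and $F$ is not transversal at $p$, then $F$ is totally degenerate at $p$.
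\end{cor}
\begin{proof}
Condition $(iii)$ does not depend on the choice of coordinates or of the defining function. So we may take $\rho'=2\re w'+\langle z',z'\rangle$, for a non-degenerate Hermitian form with $\ell$ negative eigenvalues, and $F(p)=0$. Then $(iii)$ says that $F=(f,0)$, and $K=\langle f,f\rangle$.

Suppose that $F$ is transversal at a point $q\in M$ near $p$. Then $f(q)$ is a non-zero isotropic vector, orthogonal to $df(T^{1,0}_qM)$. This space contains a negative subspace of dimension $\ell$, whose orthogonal complement is positive. This is a contradiction, so $F$ is nowhere transversal near $p$. By Corollary~\ref{unique} with $Y=\C^{n+1}$, the differential $dF$ has maximal rank at some point of $M$ near $p$. By Theorem~\ref{fiber} this rank is at most $\ell$, and Proposition~\ref{degenerate} applies.
\end{proof}

\section{Round slices}\label{s5}
\begin{defn}
A \emph{round slice} of $M$ at $q\in M$, with values in $\C^D$, is a pair $(E,P)$ with the following properties. The germ $E$ is a complex submanifold through $q$, of codimension $\ell$ and transversal to $M$. The map $P:E\to\C^D$ is a holomorphic immersion, and $|P|^2-1$ is a defining function of $E\cap M$ in $E$.
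\end{defn}
Thus $E\cap M$ is a strictly pseudo-convex hypersurface of $E$, embedded into the unit sphere of $\C^D$. To find such a slice, we let the level sets of $F_-$ tend to the collapsed fiber.

\begin{lem}\label{family}
Assume that $F$ is neither transversal nor totally degenerate at $p$. Then there are points $q\in M$, arbitrarily close to $p$, and holomorphic germs $\Psi:(\C_s\times\C^d_x,0)\to(\C^{n+1},q)$, with $d\geq n+1-\ell$, such that:
\begin{enumerate}
\item[$(a)$] $\Psi(0,\cdot)$ is an embedding, whose image $E$ lies in $F^{-1}(F(p))$;
\item[$(b)$] $F\circ\Psi=\sum_{j\geq1}G_j(x)s^j$, where, for some $m\geq1$, the coefficients $G_1,\dots,G_{m-1}$ and $(G_m)_-$ are constant, and $P=(G_m)_+$ has constant positive rank.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{degenerate}, the generic rank of $F$ is larger than $\ell$. Choose a curve $\gamma$ through $p$ such that $dF$ and $dF_-$ have maximal rank at $\gamma(s)$ for small $s\neq0$. Consider the analytic set
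\[
\mathcal X=\{(s,Z)\mid F_-(Z)=F_-(\gamma(s))\}.
\]
Near $(s,\gamma(s))$, for $s\neq0$, it is a manifold of dimension at least $n+2-\ell$. It is fibered over the $s$-line by level sets of $F_-$, and on these $F$ is not constant. Let $\mathcal Y$ be the irreducible component of $\mathcal X$ at $(0,p)$ which contains the graph of $\gamma$. Then $ds\wedge dF$ does not vanish identically on any open subset of $\mathcal Y$.

Let $Y$ be an irreducible component at $p$ of $\mathcal Y\cap\{s=0\}$. It has dimension $d=\dim\mathcal Y-1\geq n+1-\ell$. By Theorem~\ref{fiber}, $F=0$ on $Y$.

The normalization $\nu:\tilde{\mathcal Y}\to\mathcal Y$ is a finite map, and $\tilde{\mathcal Y}$ is smooth outside a set of codimension two. Hence each $q\in Y$ outside a proper analytic subset has a preimage near which $\tilde{\mathcal Y}$ has coordinates $(\tilde s,x)$ with these properties: $s$ is a positive power of $\tilde s$, and $x\mapsto\nu(0,x)$ is biholomorphic onto a neighborhood of $q$ in $Y$. By Corollary~\ref{unique} we can take $q\in M$, as close to $p$ as we wish.

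Rename $\tilde s$ as $s$, and let $\Psi$ be the $Z$-component of $\nu$. Then $(a)$ holds, and $F_-\circ\Psi$ depends only on $s$, while $F\circ\Psi$ does depend on $x$. Let $G_m$ be its first non-constant coefficient. Using Corollary~\ref{unique} again, we move $q$ within $E\cap M$ to a point where $dP$ has maximal rank.
\end{proof}

\begin{thm}\label{round}
Let $F$ send $M$ into a target in $\C^{N+1}$, and assume that $F$ is neither transversal nor totally degenerate at $p$. Then, at points arbitrarily close to $p$, the hypersurface $M$ has round slices with values in $\C^{N+1-\ell}$. They can be chosen inside the fiber $F^{-1}(F(p))$.
\end{thm}
\begin{proof}
Take $q$, $\Psi$, $E$, $m$ and $P$ from Lemma~\ref{family}. We take $q$ as the origin and use $x$ as coordinates on $E$. Note that $F(q)=0$. Write $G=F\circ\Psi$, and denote by $K_{ij}(x)$, $a_{ij}(x)$, $\rho_{ij}(x)$ the coefficients of $s^i\bar s^j$ in the Taylor expansions in $s,\bar s$ of $K\circ\Psi$, $a\circ\Psi$, $\rho\circ\Psi$. They are smooth in $x$, and $\rho_{00}=\rho|_E$.

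Each $K_{ij}$ is a polynomial in $G_1,\dots,G_i,\bar G_1,\dots,\bar G_j$, and so it is real-analytic. In a product of two or more components of $G$, the coefficient of $s^m$ is constant. Hence $K_{mm}$ is the sum of $|P|^2$ and of a real affine function of $P$. After adding a constant vector to $P$, we have
\begin{equation}\label{Kmm}
K_{mm}=|P|^2-R,\qquad R\in\R.
\end{equation}

\emph{Step 1: $K_{mm}$ is a multiple of $\rho|_E$.} Consider the formal series
\begin{equation}\label{kj}
\hat\rho'\bigl(F(Z),\bar G(\bar s,\bar x)\bigr)=\sum_{j\geq0}k_j(Z,\bar x)\,\bar s^j
=\hat a\bigl(Z,\bar\Psi(\bar s,\bar x)\bigr)\,\hat\rho\bigl(Z,\bar\Psi(\bar s,\bar x)\bigr).
\end{equation}
If $k_0,\dots,k_{j-1}$ vanish, then $k_j$ is divisible by $\hat\rho(Z,\bar\Psi(0,\bar x))$. For $j<m$, the series $k_j$ does not depend on $\bar x$. Restricting $x$ to a line and using Lemma~\ref{segre}, we obtain inductively that $k_0=\dots=k_{m-1}=0$. In particular,
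\begin{equation}\label{div}
\hat\rho\bigl(Z,\bar\Psi(0,\bar x)\bigr)\quad\text{divides}\quad k_m(Z,\bar x).
\end{equation}

The Taylor series of $K_{ij}$ at $0$ is the coefficient of $s^i$ in $k_j(\Psi(s,x),\bar x)$. Thus $K_{ij}=0$ for $j<m$ and, $K$ being real, also for $i<m$. By Corollary~\ref{unique}, $\rho_{00}\neq0$ on a dense subset of $E$. From $K=a\rho$ we get, by induction on $i+j$, that $a_{ij}=0$ whenever $\min\{i,j\}<m$. Therefore
\begin{equation}\label{multiple}
|P|^2-R=a_{mm}\,\rho|_E.
\end{equation}
By Corollary~\ref{unique}, $P$ is not constant on $E\cap M$. Hence $R>0$.

\emph{Step 2: $P$ is an immersion.} The series $k_m(Z,\bar x)$ depends on $\bar x$ only through $\bar P(\bar x)$. If $P$ is not an immersion, then, having constant rank, it is constant along a curve $x(\sigma)$ through $0$. By \eqref{div} and Lemma~\ref{segre}, applied to the curve $\Psi(0,x(\sigma))$, we get $k_m(Z,0)=0$. By \eqref{Kmm}, the coefficient of $s^m$ in $k_m(\Psi(s,x),0)$ is $P(x)\cdot\overline{P(0)}-R$. So this function vanishes identically. Together with \eqref{multiple}, this gives $|P(x)-P(0)|^2=0$ on $E\cap M$, a contradiction.

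\emph{Step 3: conclusion.} By Step 2, the function in \eqref{multiple} is strictly plurisubharmonic. Proposition~\ref{psh} shows that $(E,P/\sqrt R)$ is a round slice.
\end{proof}

\begin{cor}\label{criterion}
If $M$ has no round slice with values in $\C^{N+1-\ell}$, then it has property $(T_N)$. If it has no round slice at all, then it has property $(T)$.
\end{cor}
\begin{proof}
The generic rank of $F$ is constant along a connected piece of $M$. If it is at most $\ell$, then $F$ is everywhere totally degenerate, by Proposition~\ref{degenerate}. Otherwise $F$ is nowhere totally degenerate, and Theorem~\ref{round} shows that it is everywhere transversal.
\end{proof}

\section{Generic hypersurfaces}\label{s6}
Let $J^k$ be the space of real polynomials of degree at most $k$ on $\C^{n+1}$. For a smooth real function $r$, let $j^k_Zr\in J^k$ be the Taylor polynomial at $0$ of $r(Z+\cdot)$.

\begin{lem}\label{count}
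Let $D\geq1$ and $k=6(n+1+D)$. There is a closed semi-algebraic set $\mathcal B_D\subset J^k$, of codimension larger than $2n+2$, with the following property: if $M=\{\rho=0\}$ has a round slice at $q$ with values in $\C^D$, then $j^k_q\rho\in\mathcal B_D$.
\end{lem}
\begin{proof}
Consider the pairs $(\psi,P)$ of holomorphic polynomial maps $\psi:\C^2\to\C^{n+1}$ and $P:\C^2\to\C^D$, of degree at most $k$, such that $\psi(0)=0$, $d\psi(0)$ is injective, and $|P(0)|=1$. They form a semi-algebraic set of dimension at most $(n+1+D)(k+1)(k+2)$.

For such a pair, let $W(\psi,P)$ be the linear space of those $r\in J^k$ for which
\[
r\circ\psi=b\,(|P|^2-1)+O(|x|^{k+1}),\qquad x\in\C^2,
\]
for some real polynomial $b$. The map $r\mapsto r\circ\psi$ is onto the space of real $k$-jets at $0\in\C^2$, which has dimension $\binom{k+4}{4}$. Only the $(k-1)$-jet of $b$ matters, because $|P(0)|=1$. So $W(\psi,P)$ has codimension at least $\binom{k+4}{4}-\binom{k+3}{4}=\binom{k+3}{3}$.

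Let $\mathcal B_D$ be the closure of the union of all the $W(\psi,P)$. It is semi-algebraic, and taking the closure does not increase the dimension (see \cite[\S2.8]{BCR}). Its codimension is at least
\[
(k+1)(k+2)\Bigl(\frac{k+3}{6}-(n+1+D)\Bigr)=\frac{(k+1)(k+2)}{2}>2n+2.
\]
A round slice has dimension $n+1-\ell\geq2$. Restricting to a complex surface through $q$ in it, and truncating Taylor series, we get $j^k_q\rho\in\mathcal B_D$.
\end{proof}

Let $\Omega\subset\C^{n+1}$ be open. For a smooth real function $r$ on $\Omega$, let $M_r$ be the open subset of $\{r=0\}$ where $dr\neq0$ and the Levi form has signature $\ell$.

\begin{thm}\label{generic}
Let $r$ be a smooth real function on $\Omega$.
\begin{enumerate}
\item Let $N$ be given and let $k=6(n+N+2-\ell)$. For Lebesgue almost every real polynomial $\phi$ of degree at most $k$, the hypersurface $M_{r+\phi}$ has property $(T_N)$.
\item Let $\mathcal F$ be a Fr\'echet space of real functions, continuously included in $C^\infty(\Omega)$ and containing the real polynomials. For all $\phi$ in a dense $G_\delta$ subset of $\mathcal F$, the hypersurface $M_{r+\phi}$ has property $(T)$.
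\end{enumerate}
\end{thm}
\begin{proof}
Fix $D$, and take $k$ as in Lemma~\ref{count}. For $Z\in\Omega$ and $\beta\in J^k$ there is a unique $\phi\in J^k$ with $j^k_Z(r+\phi)=\beta$, and it depends smoothly on $(Z,\beta)$. The set $\Omega\times\mathcal B_D$ is a finite union of manifolds of dimension less than $\dim J^k$. Its image has measure zero. So, for almost every $\phi\in J^k$,
\begin{equation}\label{avoid}
j^k_Z(r+\phi)\notin\mathcal B_D\quad\text{for all }Z\in\Omega.
\end{equation}
With $D=N+1-\ell$, Lemma~\ref{count} and Corollary~\ref{criterion} give (1).

For a compact $C\subset\Omega$, let $\mathcal U_{C,D}$ be the set of $\phi\in\mathcal F$ such that $j^k_Z(r+\phi)\notin\mathcal B_D$ for all $Z\in C$. It is open, because $\mathcal B_D$ is closed. It is dense, by \eqref{avoid} applied to $r+\phi_0$ for any $\phi_0\in\mathcal F$. Intersect these sets over all $D$ and over a sequence of compact sets exhausting $\Omega$. By Baire's theorem we get a dense $G_\delta$ set. For $\phi$ in it, $M_{r+\phi}$ has no round slice, and (2) follows from Corollary~\ref{criterion}.
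\end{proof}

\begin{rmk}
We may take $\mathcal F=C^\infty(\Omega,\R)$. We may also take the space of real functions of the form $h(Z,\bar Z)$, with $h$ entire on $\C^{2n+2}$. With the second choice, any compact piece of a real-analytic hypersurface of signature $\ell$ can be approximated by real-analytic hypersurfaces for which the Baouendi--Huang conjecture holds with all targets, in all codimensions.
\end{rmk}

\section{Counterexamples and sharpness}\label{s7}
The maps in this section are blow-ups. Like the example in \cite{HZZ}, they are obtained by multiplying a map into a sphere by functions which vanish on a slice. First we give a converse to Theorem~\ref{round}, with a loss of regularity of the target.

\begin{prop}\label{converse}
If $M$ has a round slice at $q$, then some holomorphic map sends a neighborhood of $q$ in $M$ into a hypersurface of class $C^{2,1}$ and signature $\ell$, and is neither transversal nor totally degenerate at $q$.
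\end{prop}
\begin{proof}
Let $(E,P)$ be the slice, with values in $\C^D$. Take coordinates $(t,x)$, $t\in\C^\ell$, with $E=\{t=0\}$, and choose $\rho$ so that $\rho(0,x)=|P(x)|^2-1$. Since $P$ is an immersion, near $q$ we can write
\[
\rho(t,x)=|P(x)|^2-1+S(t,P(x)),
\]
with $S\in C_0^\infty(\C^\ell\times\C^D)$ and $S(0,\cdot)=0$. For $\zeta=(\zeta_1,\dots,\zeta_D)\in(\C^\ell)^D$ and $t\neq0$, set $y=(\zeta_j\cdot\bar t/|t|^2)_j\in\C^D$. Let $\chi\in C_0^\infty(0,\infty)$ be equal to $1$ near $1$, and define
\[
\rho'(t,\zeta,w')=2\re w'+|\zeta|^2-|t|^2+|t|^2\,\chi(|\zeta|/|t|)\,S(t,y),
\]
the last term being $0$ for $t=0$. This term is smooth off $(t,\zeta)=0$, and its derivatives of order $j\leq3$ are $O(|t|^{3-j})$. So $\rho'$ is of class $C^{2,1}$, and $\{\rho'=0\}$ has signature $\ell$ near $0$. The map $F=(t,P_1t,\dots,P_Dt,0)$ satisfies $\rho'\circ F=|t|^2\rho$ near $q$.
\end{proof}

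We do not claim that the target can always be taken smooth. However, algebraic counterexamples approximate every source to any finite order.

\begin{prop}\label{dense}
Let $p\in M$ and $k\geq2$. In suitable holomorphic coordinates near $p$, there is a real-algebraic hypersurface $\tilde M$ with the same $k$-jet at $p$ as $M$, and a polynomial map from $\tilde M$ into a real-algebraic target, which is neither transversal nor totally degenerate at $p$.
\end{prop}
\begin{proof}
After removing the holomorphic quadratic terms of $\rho$, the dilations $(z,w)\mapsto(\delta z,\delta^2w)$ bring $M$ arbitrarily close in $C^k$ to its osculating hyperquadric. After a Cayley transformation we may thus assume that
\[
\rho=|x|^2-1-|t|^2+S,\qquad (t,x)\in\C^\ell\times\C^{n+1-\ell},
\]
where $p=(0,x_0)$, $|x_0|=1$, and the $k$-jet of $S$ at $p$ is as small as we wish.

Let $u$ be the polynomial in $|x|^2$ defined by $(|x|^2-1)u=\frac1k\sum_{j=1}^k|x|^{2j}-1$. It is positive. Let $T$ be the Taylor polynomial of degree $k$ of $uS$ at $p$, and put
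\[
\tilde\rho=(|x|^2-1-|t|^2)\,u+T=\sum_{|\alpha|,|\beta|\leq k}c_{\alpha\beta}(t,\bar t)\,x^\alpha\bar x^\beta.
\]
Then $\tilde\rho$ and $u\rho$ have the same $k$-jet at $p$. The Hermitian matrix $(c_{\alpha\beta}(0))$ is close to a fixed diagonal matrix, whose entry for $\alpha=0$ is $-1$ and whose other diagonal entries are positive. So it is non-degenerate, with one negative eigenvalue. With variables $\zeta_\alpha\in\C^\ell$, for $|\alpha|\leq k$, set
\[
\rho'=2\re w'+\sum c_{\alpha\beta}(\zeta_0,\bar\zeta_0)\,\zeta_\alpha\cdot\bar\zeta_\beta .
\]
The Levi form of $\{\rho'=0\}$ at $0$ is $(c_{\alpha\beta}(0))\otimes I_\ell$, which has signature $\ell$. The map $F=((x^\alpha t)_\alpha,0)$ satisfies $F(p)=0$ and $\rho'\circ F=|t|^2\tilde\rho$. We take $\tilde M=\{\tilde\rho=0\}$, near $p$.
\end{proof}

\begin{rmk}
By Lemma~\ref{count} and Corollary~\ref{criterion}, for each $N$ an open dense condition on a finite jet of the source implies $(T_N)$. Proposition~\ref{dense} shows that the order of this jet must grow with $N$, and that the dense $G_\delta$ set of Theorem~\ref{generic} cannot be described by a condition of finite order.
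\end{rmk}

\begin{thebibliography}{99}
\bibitem{BER} M.~S. Baouendi, P. Ebenfelt, L.~P. Rothschild, \emph{Transversality of holomorphic mappings between real hypersurfaces in different dimensions}, Comm. Anal. Geom. \textbf{15} (2007), 589--611.
\bibitem{BH} M.~S. Baouendi, X. Huang, \emph{Super-rigidity for holomorphic mappings between hyperquadrics with positive signature}, J. Differential Geom. \textbf{69} (2005), 379--398.
\bibitem{BR} M.~S. Baouendi, L.~P. Rothschild, \emph{Geometric properties of mappings between hypersurfaces in complex space}, J. Differential Geom. \textbf{31} (1990), 473--499.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{Ch} E.~M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.
\bibitem{ES} P. Ebenfelt, D.~N. Son, \emph{Transversality of holomorphic mappings between real hypersurfaces in complex spaces of different dimensions}, arXiv:1106.4447.
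\bibitem{Fo} J.~E. Forn{\ae}ss, \emph{Biholomorphic mappings between weakly pseudoconvex domains}, Pacific J. Math. \textbf{74} (1978), 63--65.
\bibitem{F1} F. Forstneri\v{c}, \emph{Embedding strictly pseudoconvex domains into balls}, Trans. Amer. Math. Soc. \textbf{295} (1986), 347--368.
\bibitem{F2} F. Forstneri\v{c}, \emph{Most real analytic Cauchy--Riemann manifolds are nonalgebraizable}, Manuscripta Math. \textbf{115} (2004), 489--494.
\bibitem{GR} H. Grauert, R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.
\bibitem{HZ} X. Huang, Y. Zhang, \emph{On the CR transversality of holomorphic maps into hyperquadrics}, arXiv:1410.4116.
\bibitem{HZZ} X. Huang, Y. Zhang, W. Zhu, \emph{A Hopf lemma for holomorphic maps into hyperquadrics}, arXiv:2609.03316.
\bibitem{HZhu} X. Huang, W. Zhu, \emph{Transversality of holomorphic maps into hyperquadrics}, 2025.
\bibitem{NP} M. Nacinovich, E. Porten, \emph{Weak $q$-concavity conditions for $CR$-manifolds}, arXiv:1611.02553.
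\end{thebibliography}
\end{document}
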